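# Exact classes of two-photon states in phenylene-based π-conjugated polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calculations on oligomers with up to five rings have indicated that photoinduced absorption (PA) in poly(paraphenylene) (PPP) and poly(paraphenylenevinylene) (PPV) reaches two kinds of two-photon states, which differ in the role of the localized benzene orbitals. We give a classification valid at every chain length and Coulomb strength. When the Coulomb interaction is averaged over flips of the rings, the eigenstates form exact classes, labelled by the number ν of rings that carry an odd number of localized quasiparticles. PA from the 1B$_u$ reaches only ν = 0 and ν = 1, and in long chains the oscillator strength to ν = 1 grows in proportion to the length. The $(d\to l^*)^2$ configurations assigned to the kA$_g$ split between two classes, and only those with both localized quasiparticles on one ring are bright. For the full Pariser–Parr–Pople Hamiltonian, with no averaging, we prove that exciting the localized orbitals of any $M$ specified rings costs at least $\Delta M$. The constant $\Delta>0$ is independent of chain length at any coupling, and is explicit at moderate coupling.

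## I. Introduction

Singlet excitons in PPV derivatives show two induced absorption bands, PA1 near 0.8 eV and PA2 near 1.4 eV. Their final states are called the mA$_g$ and the kA$_g$. The first relaxes back to the 1B$_u$ exciton, whereas the second yields charge carriers [1].

Chakrabarti and Mazumdar [2] traced this difference to the two kinds of orbitals in these polymers. The delocalized orbitals $d,d^*$ form bands, while the localized orbitals $l,l^*$ vanish on the para carbons. They proposed that two-photon states involving localized orbitals appear beyond a threshold. Shukla, Ghosh and Mazumdar (SGM) [3] tested this by multireference configuration interaction on oligomers with three to five rings. They found a weak high energy PA to states whose listed $(d_1\to l^*)^2$ weights are 0.23–0.33, and concluded that there are two classes of A$_g$ states. Density matrix renormalization group studies have reached much longer chains, up to 28 rings for PPV [4,5]. They concern the lower excitations, and Ref. [4] associates its kA$_g$ with the electron–hole continuum edge.

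In all of this work the classes are read from numerical wavefunctions or spectra, for particular lengths and parameters. No quantum number distinguishes them. To our knowledge, it has also not been shown that their thresholds persist for arbitrary length and coupling.

The present paper obtains three results. First, we identify a quantum number for each ring and the PA selection rule that follows from it. Second, we prove a threshold that is uniform in chain length and linear in the number of excited rings. This is our main theorem, and it holds for the unmodified Hamiltonian of SGM. Third, we prove that PA to the class with one odd ring does occur, with a lower bound on its strength at any coupling.

Several ingredients are known. Local permutation symmetries explain compact one-electron orbitals [6], and the associated particle number parities are conserved in interacting flat band models [7]. Our starting point is Lieb's spin reflection positivity [8], which Tian used to compare charge and spin gaps [9]. The comparison of two states of nearly equal energy is inspired by Lebowitz [10], the use of repeated commutators by Hörmander [11], and the local variations by the notion of passivity [12]. What we add is the threshold theorem and the optical consequences.

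Section II specifies the model and the method. Section III derives the classes, Sec. IV proves the bounds, and Sec. V returns to the kA$_g$.

## II. Model and methodology

We consider planar PPP and all-trans PPV chains with $N\ge2$ rings, terminated by rings, at half filling. Up to a constant, the Hamiltonian of Ref. [3] is

$$H=-\sum_{\langle ij\rangle,\sigma}t_{ij}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+\frac12\sum_{i,j}V_{ij}q_iq_j ,\tag{1}$$

where $q_i=n_{i\uparrow}+n_{i\downarrow}-1$ and $V_{ii}=U$. For $i\neq j$,
$$V_{ij}=(U/\kappa)(1+0.6117R_{ij}^2)^{-1/2},$$
with $R_{ij}$ in Å. We allow any $U>0$ and $\kappa\ge1$. The hopping is $t>0$ within the rings, and takes any fixed positive values on the other bonds. The letter $C$ denotes constants that depend on these parameters but not on $N$ or on the rings selected.

Number the atoms along the chain, unit by unit. We need two properties of $V$:

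$$V\ge u\mathbb 1\ \ (u>0),\qquad |V_{ij}-V_{i'j}|\le C(1+|i-j|)^{-2}\ \ \text{for bonded } i,i'.\tag{2}$$

The second is immediate. For the first, write
$$(1+aR^2)^{-1/2}=\pi^{-1/2}\int_0^\infty s^{-1/2}e^{-s}e^{-saR^2}ds .$$
Each Gaussian matrix is positive semidefinite. For large $s$ it exceeds $\frac12\mathbb 1$ by diagonal dominance, uniformly in $N$. The remaining term $U(1-1/\kappa)\delta_{ij}$ is nonnegative.

For a connected bipartite graph with equal sublattices and positive definite $V$, the half-filled ground state is a nondegenerate singlet [8,13]. Its energy is $E_0$. *Two-photon states* are the singlets with the same inversion and electron–hole parities as the ground state. The 1B$_u$ is the lowest state dipole-coupled to the ground state along the para axes, which we take as the $x$ direction.

**Ring flips.** Label each ring 1,…,6, with para atoms 1 and 4. The flip $\mathcal R_r$ of ring $r$ exchanges $2\leftrightarrow6$ and $3\leftrightarrow5$, and leaves the hopping invariant. Let $\bar H$ be the average of $H$ over all products of flips, with ground state energy $\bar E_0$.

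The averaged interaction $\bar V$ still obeys Eq. (2). It retains all interactions within a ring and the long range tail. The remainder $H_\perp=H-\bar H$ couples the transverse dipole of a ring to charges outside that ring. For the Hubbard model, with or without nearest neighbor repulsion, $H_\perp=0$. The rest of this section applies to both $H$ and $\bar H$.

**Matrix representation.** After an electron–hole transformation of the down spins [8], a state is a matrix $W$ on the Fock space of spinless fermions, with $\langle W,W'\rangle={\rm Tr}\,W^\dagger W'$. Half filling means that $W$ commutes with the particle number. If $K$ is the spinless hopping operator and $n_i$ the spinless occupation, then

$$q_iW=[n_i,W],\qquad HW=KW+WK+\tfrac12\sum_{ij}V_{ij}[n_i,[n_j,W]].$$

Put $\mathcal E(W)=\langle W,(H-E_0)W\rangle\ge0$. Write a Hermitian $W$ as $W_+-W_-$, with $W_\pm\ge0$ and $W_+W_-=0$. Then
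$$\langle W_+,HW_-\rangle=-\sum_{ij} V_{ij}{\rm Tr}(W_+n_iW_-n_j)\le0 .$$
For $|W|=W_++W_-$ this gives

$$\mathcal E(|W|)\le\mathcal E(W_+)+\mathcal E(W_-)\le\mathcal E(W).\tag{3}$$

For $\rho\ge0$, the energy of the state $\sqrt\rho$ is

$$F(\rho)=2\,{\rm Tr}\,K\rho+\sum_kI(\rho,A_k),\qquad I(\rho,A)=\tfrac12\|[A,\sqrt\rho\,]\|_2^2 ,\tag{4}$$

where $V=\sum_kv_kv_k^T$ and $A_k=\sum_iv_{ki}n_i$. The quantity $I$ is the Wigner–Yanase skew information. We use three standard facts about it [14]:

- It is convex in $\rho$.
- It is additive on normalized product states, and equals the variance on pure states.
- It obeys $I(\rho,A_1\otimes1+1\otimes A_2)\ge I({\rm Tr}_2\rho,A_1)$.

The last is the second order expansion in $\theta$ of the monotonicity of ${\rm Tr}\sqrt\rho\sqrt{\rho'}$ under partial traces, with $\rho'=e^{i\theta A}\rho e^{-i\theta A}$.

Let $S$ be a set of rings, and let $K_S$ be the hopping on all bonds that touch them. In a normalized $\rho$, trace out these rings and place each in the one-particle state $\cos\theta|2\rangle+\sin\theta|3\rangle$. Each then contributes $-2t\sin2\theta+O(\theta^2)$ to $F$, which equals some $-e<0$ for a small fixed $\theta$. The new energy is at least $E_0$, so

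$$2\,{\rm Tr}\,K_S\rho\le F(\rho)-E_0-e|S| .\tag{5}$$

**Locality.** Call an operator *local* if it acts within a fixed distance of one ring and conserves the charge in that region. For such an operator $\mathcal A$, the interaction $\mathcal V$ in Eq. (1) obeys

$$[\mathcal V,\mathcal A]=\tfrac12\sum_{i,j}(V_{ij}-V_{i_0j})\big([q_i,\mathcal A]q_j+q_j[q_i,\mathcal A]\big).\tag{6}$$

Here $i$ runs over the region and $i_0$ is any atom in it. The subtraction is allowed because $\sum_i[q_i,\mathcal A]=0$.

By Eq. (2), $[H,\mathcal A]$ is therefore a sum of terms on boundedly many atoms, with bounded total norm. Each term fails to commute with local operators at only boundedly many rings. For $G=\sum_{r\in S}\mathcal A_r$, with the $\mathcal A_r$ local and bounded, it follows that

$$\|[G,[G,H]]\|+\|[G,[G,[G,H]]]\|\le C|S| .\tag{7}$$

## III. Ring parity and its implication for absorption

On each ring define
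$$\alpha,a=(c_2\pm c_6)/\sqrt2,\qquad \beta,b=(c_3\pm c_5)/\sqrt2 .$$
The orbitals $\alpha,\beta$ and the remaining atoms form a linear chain, which carries the delocalized bands. The localized orbitals are $l,l^*=(a\pm b)/\sqrt2$, with energies $\mp t$.

Let $m_r$ count the holes in $l$ and the electrons in $l^*$ on ring $r$. The flip changes the signs of $a$ and $b$ only, so

$$\mathcal R_r=(-1)^{m_r}.$$

Every $\mathcal R_r$ commutes with $\bar H$. Its eigenstates can thus be labelled by the set of *odd rings*, those with $\mathcal R_r=-1$. We call their number ν the *class*. Inversion maps a set to its mirror image and preserves ν. Every configuration in a state of class ν contains at least ν localized quasiparticles, however strong the correlations.

**Table I.** Classes of the elementary configurations.

| Configuration | ν |
|---|---|
| $d\to d^*$, $(d\to d^*)^2$ | 0 |
| $d\to l^*$, $l\to d^*$ | 1 |
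| $l\to l^*$, $(d\to l^*)^2$, $(l\to d^*)^2$, $(d\to l^*;l\to d^*)$, with both localized quasiparticles on one ring | 0 |
| The same, with the two on different rings | 2 |

The dipole operator is

$$\boldsymbol\mu=\bar{\boldsymbol\mu}+y_0\hat{\mathbf y}\,p,\qquad p=\sum_rp_r,\qquad p_r=(q_2+q_3-q_5-q_6)_r ,$$

where $y_0$ is the distance of atom 2 from the para axis. The part $\bar{\boldsymbol\mu}$ commutes with all flips. The operator $p_r$ anticommutes with $\mathcal R_r$ and commutes with the other flips.

Corollary 1 below places the ground state of $\bar H$ in class 0. The 1B$_u$ is reached by a flip-invariant operator, so it is in class 0 too. We conclude:

**Selection rule.** *For $\bar H$, at any length and coupling, PA from the 1B$_u$ reaches class 0 through $\bar{\boldsymbol\mu}$ and class 1 through $p$. All classes with ν ≥ 2 are dark.*

In PPV both sets of final states have A$_g$ symmetry. The para axes are tilted from the chain direction, so a probe polarized along the chain couples to both.

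In PPP the two sets are A$_g$ and B$_{3g}$, and have orthogonal polarizations. Here $\prod_r\mathcal R_r=(-1)^\nu$ is a mirror symmetry of the full $H$. The ground state is its own modulus by Eq. (3), and hence is even under this mirror. The distinction between even and odd ν is therefore exact in PPP without any averaging.

## IV. Results

### A. Thresholds at arbitrary coupling

**Theorem 1.** *Let $X=\pm X^\dagger$ be a number-conserving operator on the six spinless orbitals of a ring. Suppose it is nonzero in each of the sectors with $1,\dots,5$ particles. Let $X_r$ be its copy on ring $r$, and put $\mathcal X_rW=X_rWX_r^\dagger$. Then there are $\lambda,\gamma>0$ such that, for every $N$ and every set $S$ of rings,*

$$H-E_0\ \ge\ \lambda\sum_{r\in S}(\gamma-\mathcal X_r).\tag{8}$$

*The same holds for $\bar H-\bar E_0$.*

Take $X=n_l(1-n_{l^*})$, which is invariant under the electron–hole transformation. Then $\mathcal X_r$ is the projector on $m_r=0$, and with $\Delta=\lambda\gamma$ we obtain the threshold.

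**Corollary 1.** *Any normalized state built from configurations with $m_r\ge1$ for all $r\in S$ has $\langle H\rangle\ge E_0+\Delta|S|$. Every eigenstate of $\bar H$ in class ν has excitation energy at least $\nu\Delta$.*

The first statement covers both of the last two rows of Table I.

The idea of the proof is that $W_+$ and $W_-$ are orthogonal, and that at low energy no operation on a ring can make them overlap. A low energy state then looks locally like its modulus, and the modulus cannot avoid any of the configurations in question. We begin with a matrix inequality.

**Lemma 1.** *Let $A,B\ge0$, $M=(A^2+B^2)^{1/2}$ and $D=M-A$. Then $D\ge0$, $B\le M$, and*
$$\|D\|_2^3\le\|B\|_2\,{\rm Tr}\,BD .$$

*Proof.* The first two claims follow from operator monotonicity of the square root. Restrict to the support of $M$. The Cauchy–Schwarz inequality for $M^{1/2}A^{1/2}$ and $M^{-1/2}A^{3/2}$ gives
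$$2\,{\rm Tr}A^2\le{\rm Tr}\,AM+{\rm Tr}\,A^3M^{-1}.$$
Hence
$${\rm Tr}\,DM^{-1}B^2={\rm Tr}B^2-{\rm Tr}\,AM+{\rm Tr}\,A^3M^{-1}\ge{\rm Tr}D^2 .$$
Since $\|M^{-1}B\|\le1$, the left side is at most $\|BD\|_1$. By Hölder's inequality,
$$\|BD\|_1\le\|B^{1/2}\|_4\|B^{1/2}D^{1/2}\|_2\|D^{1/2}\|_4=\big(\|B\|_2\|D\|_2\,{\rm Tr}\,BD\big)^{1/2}.$$
Square and divide by $\|D\|_2$. ∎

Now consider a sequence of chains with nonempty sets $S$. Let $P,Q\ge0$ be half-filled states on them, with norms at most 1 and with $\mathcal E(P),\mathcal E(Q)=o(|S|)$. Write "avg" for the average over $r\in S$. For uniformly bounded families of operators $X=(X_r)$ and $Y=(Y_r)$, define

$$f(X,Y)={\rm avg}\,{\rm Tr}(PX_rQY_r^\dagger).$$

This is a positive semidefinite sesquilinear form. Call $X$ *null* if $f(X,X)\to0$ along the sequence. Null families form a linear space, and $f(X,Y)\to0$ whenever $X$ is null.

**Lemma 2.** *Suppose a number-conserving ring operator is null and is nonzero in the $k$-particle sector of the ring. Then every ring operator supported in that sector is null.*

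*Proof. Step 1: multiplication by occupations preserves nullity.* Let $i(r)$ be the atom at a fixed offset from ring $r$, and let $\sigma_r=1-2n_{i(r)}$. Put $\sigma_r=1$ if the chain ends before that atom. For $0<s\le3/4$, define
$$\Phi_r\rho=(1-s)\rho+s\,\sigma_r\rho\sigma_r ,$$
and apply all these commuting maps to $\rho=P^2$.

The kinetic energy changes by at most $Cs|S|$. If $A$ is a linear combination of occupations, then $I(\rho,A)$ is convex and invariant under conjugation by $\sigma_r$, so no $\Phi_r$ increases it. Split $V=(V-u\mathbb 1)+u\mathbb 1$. For the term $uI(\rho,n_{i(r)})$ we keep the decrease caused by $\Phi_r$ alone, and we discard all other decreases.

Set $P'_r=\sigma_rP\sigma_r$ and $M_r=(\Phi_r\rho)^{1/2}$. Since
$$I(\rho,n_{i(r)})=\tfrac14({\rm Tr}P^2-{\rm Tr}PP_r'),$$
the variational principle gives

$$0\le\mathcal E(P)+Cs|S|-\frac u4\sum_rg_r,\qquad g_r={\rm Tr}(M_r\sigma_rM_r\sigma_r)-{\rm Tr}PP'_r\ge0 .\tag{9}$$

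Thus $\limsup{\rm avg}\,g_r\le Cs$.

Apply Lemma 1 with $A=\sqrt{1-s}\,P$ and $B=\sqrt s\,P_r'$, so that $M_r=A+D_r$. Expanding $g_r$ and dropping the nonnegative term ${\rm Tr}(D_r\sigma_rD_r\sigma_r)$, we find
$$g_r\ge-s+2\sqrt{1-s}\,{\rm Tr}D_rP_r'\ge-s+{\rm Tr}D_rP_r' .$$
Therefore $\|D_r\|_2^3\le s(g_r+s)$.

Lemma 1 also gives $\sqrt s\,P_r'\le P+D_r$. Take the trace of this against the positive matrix $X_rQX_r^\dagger$, whose Hilbert–Schmidt norm is bounded. The result is

$$f(\sigma X,\sigma X)\le s^{-1/2}f(X,X)+C\,{\rm avg}\Big(\frac{g_r+s}{\sqrt s}\Big)^{1/3}.\tag{10}$$

If $X$ is null, concavity of the cube root bounds the limit superior by $Cs^{1/6}$. Since $s$ is arbitrary, $\sigma X$ is null. Exchanging the roles of $P$ and $Q$ shows that $X\sigma$ is null as well.

*Step 2: commutation with $K$ preserves nullity.* Let $\mathcal A_r$ be local, bounded and Hermitian, and put $G=\sum_{r\in S}\mathcal A_r$. For any vector $\Psi$ of bounded norm, Eq. (7) gives
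$$0\le\mathcal E(e^{i\theta G}\Psi)\le\mathcal E(\Psi)+\theta\langle\Psi,i[H,G]\Psi\rangle+C\theta^2|S|$$
for all real $\theta$. If $\mathcal E(\Psi)=o(|S|)$, it follows that ${\rm avg}\langle\Psi,[H,\mathcal A_r]\Psi\rangle\to0$.

By linearity this extends to non-Hermitian $\mathcal A_r$. Polarization with $\Psi=P+i^jQ$, $j=0,\dots,3$, then gives ${\rm avg}\langle P,[H,\mathcal A_r]Q\rangle\to0$.

Let $X$ be a null, number-conserving ring operator. Put $Y=[K,X]$ and $\mathcal A_rW=X_rWY_r^\dagger$. Then

$${\rm avg}\langle P,[H,\mathcal A_r]Q\rangle=f(Y,Y)+f(X,[K,Y])+{\rm avg}\langle P,[\mathcal V,\mathcal A_r]Q\rangle .\tag{11}$$

The second term on the right tends to zero because $X$ is null.

By Eq. (6), the third is a sum of terms $f(\tilde X,\tilde Y)$. In each, $\tilde X$ is $X$ multiplied by a bounded scalar and at most two occupation operators at fixed offsets. Step 1 makes every such term tend to zero. By Eq. (2) their sum converges uniformly, so it also tends to zero. Hence $[K,X]$ is null.

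*Step 3: generation of the sector.* Let $E_x$ project on the occupation pattern $x$ of a ring. It is a polynomial in the occupations. If the given null operator has a nonzero element between the patterns $x$ and $y$, Step 1 makes $|x\rangle\langle y|$ null.

Let $x'$ differ from $x$ by one hop within the ring. Then
$$E_{x'}\big[K,|x\rangle\langle y|\big]E_y=\pm t\,|x'\rangle\langle y| ,$$
because the projectors remove all other hops. Steps 1 and 2 show that $|x'\rangle\langle y|$ is null, and the right index can be moved in the same way. Any two $k$-particle patterns are connected by finitely many hops. ∎

*Proof of Theorem 1.* The difference of the two sides of Eq. (8) commutes with $W\mapsto W^\dagger$, so it has a Hermitian lowest eigenvector. Suppose the inequality fails for $\lambda=\gamma=1/j$, for every $j=1,2,\dots$. We then have a sequence of normalized Hermitian states with

$$\mathcal E(W)=o(|S|),\qquad\limsup{\rm avg}\,{\rm Tr}(WX_rWX_r^\dagger)\le0 .\tag{12}$$

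By Eq. (3), Lemma 2 applies to $(P,Q)=(W_+,W_-)$. The identity is null because $W_+W_-=0$. Every number-conserving ring operator is therefore null, including $X$. Since $X^\dagger=\pm X$,
$${\rm Tr}(|W|X_r|W|X_r^\dagger)={\rm Tr}(WX_rWX_r^\dagger)+4\,{\rm Tr}(W_+X_rW_-X_r^\dagger).$$
Together with Eq. (12), this shows that $X$ is null for the pair $(|W|,|W|)$.

Apply Lemma 2 to that pair. Let $\Pi_r$ project on ring occupations $1,\dots,5$. It is null, which means that ${\rm avg}\,\|\Pi_r|W|\Pi_r\|_2^2\to0$. Since $|W|\ge0$, Hölder's inequality gives
$$\|\Pi_r|W|(1-\Pi_r)\|_2^2\le\|\Pi_r|W|\Pi_r\|_2 .$$
Consequently ${\rm avg}\,{\rm Tr}\,\Pi_rW^2\to0$.

Every hop that touches ring $r$ starts or ends in the range of $\Pi_r$. The Cauchy–Schwarz inequality thus gives ${\rm Tr}K_SW^2=o(|S|)$. But Eqs. (3) and (5) require
$$2\,{\rm Tr}K_SW^2\le o(|S|)-e|S| ,$$
a contradiction. The proof for $\bar H$ is identical. ∎

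### B. An explicit threshold

Theorem 1 does not evaluate $\Delta$. At moderate coupling a direct argument does.

**Theorem 2.** *For every $N$ and $S$,*

$$\bar H-\bar E_0\ge\sum_{r\in S}(t\,m_r-C_0),\qquad C_0=\tfrac14(3U+V_{23}-V_{26}-3V_{25}).\tag{13}$$

*Proof.* It again suffices to consider normalized Hermitian $W$. The localized orbitals of ring $r$ have hopping energy $-2t+t\,m_r$. Its expectation depends only on $\rho=W^2$, so Eq. (3) lets us replace $W$ by $|W|$.

Put $\pi_a=n_2-n_6$ and $\pi_b=n_3-n_5$. The form $\sum\bar V_{ij}n_in_j$ is a sum of nonnegative parts. One involves only the flip-invariant occupations, which include $n_\alpha+n_a$ and $n_\beta+n_b$. The others, one for each ring, are
$$J(\pi_a^2+\pi_b^2)+2J'\pi_a\pi_b,\qquad J=\tfrac12(U-V_{26}),\quad J'=\tfrac12(V_{23}-V_{25}).$$

On each ring of $S$, trace out $a$ and $b$, and insert one particle in $l$. This lowers the kinetic energy by $t\sum_{r\in S}\langle m_r\rangle$.

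In the invariant part, the partial trace cannot raise the skew information. The inserted state adds its variance, which is $\frac14(U+V_{26}-V_{23}-V_{25})$ per ring. The other parts do not increase for $r\notin S$.

For $r\in S$ they were nonnegative before the replacement. Afterwards $I(\cdot,\pi_a)=I(\cdot,\pi_b)=\frac12$. Indeed, $\pi_a=\alpha^\dagger a+a^\dagger\alpha$ changes the now definite number of localized particles, and $\langle\pi_a^2\rangle=\frac12$. The same holds for $\pi_b$. By Cauchy–Schwarz these parts are now at most $J+J'$ per ring.

The total increase is at most $C_0$ per ring, and the new energy is at least $\bar E_0$. ∎

An odd ring thus costs at least $t-C_0$, and a pair on one ring at least $2t-C_0$, whatever the long range part of the interaction. For the Hubbard model, $C_0=3U/4$.

With 1.40 Å bonds, the screened parameters of SGM ($U=8$ eV, $\kappa=2$) give $C_0\simeq5.0$ eV, against $t=2.4$ eV. The explicit bound for an odd ring is therefore positive only below about half that interaction strength. At full strength we rely on Theorem 1.

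### C. Strength of PA to the second class

It remains to show that the transitions allowed by the selection rule actually occur. Write $\omega_f$ for the energy of an eigenstate $f$ above the 1B$_u$.

**Theorem 3.** *At any coupling there are $N_0$, $\gamma'>0$ and $\Omega$ such that, for $N\ge N_0$ and for both $H$ and $\bar H$,*

$$\sum_f\omega_f\,|\langle f|p|1B_u\rangle|^2\ge\gamma'N .\tag{14}$$

*For $\bar H$, all the final states are two-photon states of class 1, and those with $0<\omega_f\le\Omega$ contribute at least $\gamma'N/2$. For PPP with the full $H$, every configuration in every final state has odd ν.*

*Proof.* Let $\Psi$ be any normalized eigenstate with energy $E\le E_0+\varepsilon N$. Define
$$\mu_k=\frac1N\sum_r\langle p_r\Psi,(H-E)^kp_r\Psi\rangle .$$
Locality gives $\mu_2\le C$ and $|\mu_3|\le C_3$ for a constant $C_3$.

Let $X=[K,n_2+n_3-n_5-n_6]$. This anti-Hermitian ring operator satisfies the hypothesis of Theorem 1, and $[H,p_r]W=X_rW+WX_r$. Hence
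$$\|[H,p_r]\Psi\|^2\ge2\,{\rm Re}\langle X_r\Psi,\Psi X_r\rangle=2\langle\Psi,\mathcal X_r\Psi\rangle .$$
Equation (8), with $S$ the whole chain, gives $\mu_2\ge\gamma$ whenever $\varepsilon\le\lambda\gamma/2$.

Next attach to each ring an auxiliary two-level system in its lower state, with raising operator $\tau_r^+$. For real $z$, set
$$Y_r=p_r+z[H,p_r],\qquad G=\sum_r(Y_r\tau_r^++{\rm h.c.}).$$
Apply $e^{i\theta G}$. The electronic energy cannot fall below $E_0$, so expansion to second order and Eq. (7) give
$$-\varepsilon\le\theta^2(\mu_1+2z\mu_2+z^2\mu_3)+C\theta^3 .$$
Take $z=-\gamma/C_3$ and $\theta=\varepsilon^{1/3}$. Then $\mu_1\ge\gamma^2/C_3-C\varepsilon^{1/3}$. For a sufficiently small fixed $\varepsilon$, this is at least some $\gamma'>0$.

Since $[p_r,[H,p_{r'}]]=0$ for $r\ne r'$, the sum in Eq. (14), with initial state $\Psi$, equals $N\mu_1$. It also equals minus one half of the energy of all the bonds 1–2, 1–6, 3–4 and 4–5.

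We now check that the 1B$_u$ satisfies the condition on $E$. Let $T_k$ be the $k$th energy moment of the $x$-polarized dipole strength from the ground state. By the sum rule, $T_1$ is minus one half of the sum of the bond energies, weighted by $(x_i-x_j)^2$. The four bonds just considered contribute at least $N/C$, by the bound on $\mu_1$ applied to the ground state.

Every bond outside the rings cuts the chain in two, and so does every pair {2–3, 6–5}. Reversing the signs of all orbitals on one side shows that such a cut has nonpositive energy in the ground state. Thus $T_1\ge N/C$.

The moment $T_3$ is a double commutator of $H$ with the current, so Eq. (7) gives $T_3\le CN$. The excitation energy of the 1B$_u$ is at most $(T_3/T_1)^{1/2}\le C$. This is below $\varepsilon N$ for large $N$, and Eq. (14) follows.

For $\bar H$, the vectors $p_r\Psi$ belong to different parity sectors. The second moment of the dipole strength is therefore $N\mu_2\le CN$, and transitions above $\Omega$ contribute at most $CN/\Omega$ to Eq. (14). Choose $\Omega$ large. The symmetry statements were established in Sec. III. ∎

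The sum in Eq. (14) includes the transverse absorption of rings that the exciton has not disturbed. Class 1 also contains a line that has no counterpart in the ground state absorption, as can be seen for every $N\ge2$ at weak coupling.

At $U=0$ the 1B$_u$ is the HOMO–LUMO singlet. The first four orbitals of the delocalized chain have hoppings $\sqrt2t,t,\sqrt2t$, and eigenvalues $\pm t,\pm2t$ when isolated. Interlacing for tridiagonal matrices then places the LUMO $L$ at $0<E_L<t$. Moving the electron to $l^*$, or the hole to $l$, gives a line at $t-E_L$ with dipole strength

$$y_0^2\sum_r(L_{\alpha r}-L_{\beta r})^2 .$$

On the terminal ring the eigenvalue equation gives
$$L_\alpha-L_\beta=L_\alpha\,\frac{(E_L-t)(E_L+2t)}{tE_L}\ne0 .$$
By continuity this absorption persists at small $U$ for each $N$.

## V. Conclusions and discussion

SGM inferred two classes of two-photon states from the configuration weights of short oligomers. For the flip-averaged Hamiltonian we have shown that PA from the 1B$_u$ is confined to two exact classes, at every length and coupling. In the second class, every configuration involves localized orbitals. That class is bright in all long chains, and in short chains at weak coupling. The threshold for exciting localized orbitals survives in the polymer limit, and this holds for the full Hamiltonian.

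The exact classes refine the earlier division and do not coincide with it. In PPP, an $x$-polarized probe reaches only class 0 of $\bar H$. A bright $(d_1\to l^*)^2$ component must then have both localized quasiparticles on the same ring, and all the other $(d_1\to l^*)^2$ configurations belong to the dark class 2. Ring parity therefore does not separate such a kA$_g$ from the mA$_g$ or from the delocalized continuum. This is consistent with the sizable $d_1\to d_2^*$ weight that SGM list for it.

The term $H_\perp$ has no matrix elements within a parity sector. At fixed $N$, a level of $\bar H$ that is not shared between classes acquires weight in other classes only at second order in $H_\perp$. For PPP with the screened parameters and a 1.54 Å bond between rings, the largest coefficient in $H_\perp$ is about 0.16 eV. The corresponding coefficient $J$ within a ring is about 3.1 eV. This suggests that the classes remain useful for the full $H$, although we have not bounded the mixing of eigenstates uniformly in $N$.

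Some questions are left open. We have no numerical value of $\Delta$ at the physical coupling. We do not order the thresholds relative to the mA$_g$, and we do not calculate the energy of PA2 or assign it to class 1.

The results do suggest an experiment. A class 1 state of $\bar H$ cannot relax to the 1B$_u$, or move its odd ring, under any perturbation that respects the flips. Re-exciting the exciton with a probe polarized across the para axes would select these states. Comparing the charge yields for the two polarizations would then test whether the localized orbitals promote charge separation.
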